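\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{The exact limit on noise suppression in gene networks with finite mRNA lifetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Yan, Hilfinger, Vinnicombe, and Paulsson conjectured that components which regulate one another's production cannot all fluctuate less than they would without regulation. Anderson proved this for proteins made in instantaneous geometric bursts and asked what happens when the mRNA behind the bursts has a finite lifetime. We show that the protein tradeoff then fails for every choice of kinetic constants, and we find the law that replaces it. Let $\gamma_i$ and $\delta_i$ be the mRNA and protein decay rates of gene $i$, and let $F_i$ be its protein Fano factor. For large networks at high abundance, the attainable region is exactly $\sum_i\delta_i/F_i\le\sum_i(\gamma_i+\delta_i)$, whatever the burst sizes. In particular, all proteins can be sub-Poissonian at once, without autoregulation and without external input. For identical genes the optimal Fano factor is $\tau_M/(\tau_M+\tau_P)$, where $\tau_M$ and $\tau_P$ are the two lifetimes. Necessity follows from an information inequality valid at all copy numbers. Sufficiency follows from a construction modeled on the Paul trap, in which the mRNA supplies the inertia and the network generates its own clock.
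\end{abstract}

\maketitle

Gene expression is noisy because molecules are made and destroyed at random times \cite{thattai,paulsson}. Feedback can quiet a chosen protein, within limits set by the noise in the signaling molecules \cite{lestas}. A cell, however, has many proteins to control, and its controllers are themselves proteins. This leads to a basic question: \textit{can a set of genes regulate one another so that all of their proteins become less noisy, and if so, by how much?}

The standard setting for this question is the two-stage model \cite{thattai,paulsson,shahrezaei}. Gene $i$ has $M_i$ mRNAs and $P_i$ proteins, which change by the reactions
\begin{equation}
\begin{aligned}
M_i&\xrightarrow{\ f_i\ }M_i+1, &\quad M_i&\xrightarrow{\gamma_iM_i}M_i-1,\\
P_i&\xrightarrow{k_iM_i}P_i+1, & P_i&\xrightarrow{\ \delta_iP_i\ }P_i-1 .
\end{aligned}
\label{eq:model}
\end{equation}
We call the triple of positive constants $(\gamma_i,\delta_i,k_i)$ the \emph{type} of the gene. Noise is measured by the stationary Fano factor $F_i:=\Var(P_i)/\E[P_i]$. A constitutive gene, meaning one with constant transcription rate $f_i$, has \cite{thattai}
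\begin{equation}
F_i=B_i,\qquad B_i:=1+\frac{k_i}{\gamma_i+\delta_i}.
\label{eq:baseline}
\end{equation}
A network is \emph{cross-regulated} if each $f_i$ is a function of the proteins of the other genes only.

Yan, Hilfinger, Vinnicombe, and Paulsson conjectured that, when components regulate one another's production, pushing one below its constitutive baseline must push another above its own \cite{yan}. Ripsman, Kell, and Hilfinger gave an information-flow argument for unit births \cite{rkh}, which Anderson made rigorous \cite{anderson1}. Anderson then showed that the conjecture fails for some burst laws but holds for geometric bursts \cite{anderson2}. Geometric bursts are the limit of \eqref{eq:model} as $\gamma_i\to\infty$ with $b_i=k_i/\gamma_i$ fixed. In that limit every cross-regulated network obeys
\begin{equation}
\sum_i\delta_i\Bigl(\frac{F_i}{1+b_i}-1\Bigr)\ge0 .
\label{eq:burst}
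\end{equation}
The tradeoff for the two-stage model itself was left open in Ref.~\cite{anderson2}.

One might expect \eqref{eq:burst} to persist, with a small correction, when the mRNA is short-lived. We show that it does not. Our main result, Theorem~\ref{thm:region}, identifies the true constraint on large networks at high abundance as
\begin{equation}
\sum_i\frac{\delta_i}{F_i}\le\sum_i(\gamma_i+\delta_i),
\label{eq:law}
\end{equation}
and shows that there is no other. The translation rates, and with them the baselines $B_i$, do not appear in \eqref{eq:law}.

\emph{Model and assumptions.---}
All results concern the continuous-time Markov chain \eqref{eq:model} with $N$ genes. The lower bounds allow more general regulation than the constructions use.

\begin{assumption}\label{ass}
Each $f_i$ is a nonnegative function of the full state that does not depend on $M_i$. The chain is irreducible on $\Z_{\ge0}^{2N}$ and has a stationary law $\pi$ with $\E_\pi[f_i+M_i+P_i^2]<\infty$ for all $i$.
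\end{assumption}

Thus a protein may regulate its own gene, and an mRNA may regulate any other gene. The networks we construct use neither freedom. They are cross-regulated, their transcription rates are bounded above and away from zero, and they satisfy Assumption~\ref{ass}.

\emph{A three-gene counterexample.---}
The failure of the tradeoff is already visible in a small network.

\begin{proposition}\label{prop:three}
Fix a type $(\gamma,\delta,k)$ and a number $F^*>2\delta/(\gamma+\delta)$. There is a cross-regulated network, made of two genes of this type and a suitable constitutive third gene, with
\[
F_1<F^*,\qquad F_2<F^*,\qquad F_3=B_3 .
\]
\end{proposition}

If the mRNA is shorter-lived than the protein, we may take $F^*<1$. Two proteins are then sub-Poissonian and none is above its baseline. The third gene serves only as a clock.

\emph{The attainable region.---}
In larger networks no gene has to remain at its baseline, and the factor $2$ can be removed. Fix a list of $d$ types $(\gamma_a,\delta_a,k_a)$ and a target $F_a^*>0$ for each. Types may be repeated, so any rational proportions are covered.

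\begin{theorem}[Attainable region]\label{thm:region}
\textup{(a)} Suppose that
\begin{equation}
\sum_{a=1}^d\frac{\delta_a}{F_a^*}<\sum_{a=1}^d(\gamma_a+\delta_a).
\label{eq:strict}
\end{equation}
Then there is an integer $N_0$ with the following property. For every sufficiently large $\Omega$, there is a cross-regulated network with $N_0$ genes of each type in which every gene $i$ of type $a$ satisfies
\[
\E[P_i]=\Omega+O(\sqrt\Omega),\qquad F_i<F_a^* .
\]
\textup{(b)} Suppose that \eqref{eq:strict} holds with $>$ in place of $<$. Then there is $\Omega_0$ such that every network satisfying Assumption~\ref{ass}, with equally many genes of each type and all protein means at least $\Omega_0$, contains a gene $i$ of some type $a$ with $F_i>F_a^*$.
\end{theorem}

Taking all targets equal shows that the best level that all proteins can approach together is
\begin{equation}
F_{\min}=\frac{\sum_a\delta_a}{\sum_a(\gamma_a+\delta_a)}<1 .
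\label{eq:floor}
\end{equation}
Since $B_i>1$, the protein tradeoff fails for every list of types. For identical genes with lifetimes $\tau_M=1/\gamma$ and $\tau_P=1/\delta$, the floor is $\tau_M/(\tau_M+\tau_P)$. For example, if $\tau_P=9\tau_M$ and each mRNA makes ten proteins on average, the baseline is $10$ and the floor is $0.1$.

The burst limit is therefore singular. As $\tau_M\to0$ at fixed burst size $b$, the floor tends to $0$, whereas \eqref{eq:burst} puts it at $1+b$ in the limiting model. The two statements are compatible because the optimal rates depend on $\tau_M$.

For one autorepressed gene, $\tau_M/(\tau_M+\tau_P)$ is the high-gain limit of the familiar linear-noise formula (see Ref.~\cite{thattai} and Eq.~\eqref{eq:S-lna} below). Theorem~\ref{thm:region} says that cross-regulation alone can approach this value in every gene, and that no nonlinear scheme does better.

\emph{Proof mechanism.---}
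The complete proof of Theorem~\ref{thm:region}(a) is in Section~\ref{sec:construction} of the Supplemental Material. At high abundance, the scaled deviation $x_i$ of protein $i$ obeys
\[
\ddot x_i+(\gamma_i+\delta_i)\dot x_i+\gamma_i\delta_ix_i=u_i(x)+\text{noise},
\]
where $u_i$ is the regulated part of the transcription rate. The mRNA gives the protein inertia. Cross-regulation means $\partial u_i/\partial x_i=0$, so the force $u$ is divergence-free and cannot point inward in all directions.

This is the obstruction in Earnshaw's theorem, and it can be evaded in the same way. A rapidly oscillating saddle confines a particle with inertia, as in Kapitza's pendulum \cite{kapitza} and the Paul trap \cite{paul}. We use a static force that stiffens all but two directions in a large block of identical genes, and an oscillating saddle that confines the remaining two. Genes of different types share their damping through fast rotations, an idea taken from vibrational control and stabilization by rotation \cite{meerkov,crauel}.

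The oscillation must come from the network itself. We take many copies of the block and turn one collective mode into a limit-cycle oscillator. Its amplitude is large enough to keep good time, but it is shared among so many genes that its contribution to each variance is negligible.

The effect is nonlinear. For identical cross-regulated genes, the linear noise approximation about a stable fixed point always gives an average Fano factor of at least $B$ (Proposition~\ref{prop:lna}). That approximation thus predicts a tradeoff which the exact process does not obey.

\emph{An impossibility theorem at all copy numbers.---}
Theorem~\ref{thm:region}(b) is a consequence of the following explicit bound.

\begin{theorem}[Finite-copy tradeoff]\label{thm:finite}
Under Assumption~\ref{ass}, with $p_i:=\E_\pi[P_i]$,
\begin{equation}
\sum_{i=1}^N\delta_i\left(\frac{p_i-1}{p_iF_i+\frac14}-\frac4{p_i}\right)\le\sum_{i=1}^N(\gamma_i+\delta_i).
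\label{eq:finite}
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:converse}. It starts from the cancellation of stationary information flows \cite{horowitz} and uses the log-sum and flux-balance steps of Refs.~\cite{rkh,anderson1}. We then keep the dissipation caused by both births and deaths of each protein, and bound it by a discrete Cram\'er--Rao inequality. This produces the term $1/F_i$, which diverges as the noise vanishes. A divergence of this kind was conjectured for one-stage networks in Ref.~\cite{yan}.

\emph{Discussion.---}
In the two-stage model, the limit on collective suppression of protein noise is set by lifetimes and not by burst sizes. Each species contributes its decay rate to a common budget, and holding a protein at Fano factor $F$ spends $\delta/F$ of it. The burst approximation removes the mRNA, and so removes the largest part of that budget.

The mRNAs themselves are not quiet. The unit-birth theorem \cite{rkh,anderson1}, applied to all $2N$ species, forces some mRNA to be super-Poissonian when all proteins are sub-Poissonian. What our results show is that the cost can be placed entirely on species that no transcription rate reads.

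The construction establishes what is possible and is not a practical design. Its rate functions are nonmonotone, and we do not estimate $N_0$ or the required abundance. We have not determined the attainable region for a fixed number of genes or at low copy number. In particular, we do not know whether two genes can both lie below their baselines. Restricting the rates to monotone functions, or adding further stages of expression, are natural next problems.

\clearpage
\onecolumngrid
\section*{Supplemental Material: Proofs and Details}

\setcounter{secnumdepth}{2}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\thesubsection}{\thesection.\arabic{subsection}}
\makeatletter\renewcommand{\p@subsection}{}\makeatother
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}
\setcounter{proposition}{0}
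\renewcommand{\theproposition}{S\arabic{proposition}}

Section~\ref{sec:construction} proves Theorem~\ref{thm:region}(a). We pass to a diffusion, solve the problem there with a time-periodic force, and then replace external time by a clock inside the network. Section~\ref{sec:small} treats the three-gene example and the linear noise approximation. Section~\ref{sec:converse} proves Theorem~\ref{thm:finite} and Theorem~\ref{thm:region}(b), and can be read on its own. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Construction of near-optimal networks}
\label{sec:construction}

\subsection{Scaling and stationary limits}

For a finite set of genes, let $\Gamma=\diag(\gamma_i)$, $\Delta=\diag(\delta_i)$, and $\Theta=\diag(k_i\gamma_i\delta_i)$. Given $\Omega\ge1$ and a bounded Lipschitz function $u$, which we call the force, set
\begin{equation}
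x_i=\frac{P_i-\Omega}{\sqrt\Omega},\qquad
v_i=\frac{k_iM_i-\delta_i\Omega}{\sqrt\Omega},\qquad
f_i=\frac{\gamma_i\delta_i\Omega+\sqrt\Omega\,u_i(x)}{k_i}.
\label{eq:S-scale}
\end{equation}
For large $\Omega$ these rates are bounded above and away from zero. The network is cross-regulated if $u_i$ does not depend on $x_i$. The associated diffusion for $z=(x,v)$ is
\begin{equation}
dx=(v-\Delta x)\,dt+\sqrt{2\Delta}\,dW,\qquad
dv=(u-\Gamma v)\,dt+\sqrt{2\Theta}\,dW',
\label{eq:S-sde}
\end{equation}
with independent standard Brownian motions $W,W'$. Its drift is $\mathsf Az+(0,u)$, where $\mathsf A$ is a stable matrix with eigenvalues $-\gamma_i,-\delta_i$.

Any stationary solution of \eqref{eq:S-sde} with a bounded adapted force, extended to all real times, satisfies
\begin{equation}
z(t)=z^0(t)+\int_{-\infty}^te^{\mathsf A(t-s)}(0,u(s))\,ds,
\label{eq:S-voc}
\end{equation}
where $z^0$ is the stationary Gaussian solution for $u=0$. Hence all its moments are bounded in terms of $\|u\|_\infty$ and the kinetic constants. The same bounds hold if the noise is multiplied by a factor in $[0,1]$.

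\begin{lemma}[The scaled chain]\label{lem:chain}
For large $\Omega$, the chain \eqref{eq:S-scale} is irreducible and positive recurrent, and $\E_\pi|z|^4$ is bounded uniformly in $\Omega$. Its generator $L_\Omega$ and the generator $\mathcal L$ of \eqref{eq:S-sde} satisfy $L_\Omega\varphi=\mathcal L\varphi+O(\Omega^{-1/2})$, uniformly in the state, for each $\varphi\in C_c^\infty$.
\end{lemma}

\begin{proof}
Irreducibility follows from $f_i>0$. The coordinate $x_i$ jumps by $\pm\Omega^{-1/2}$ at rates $\delta_i\Omega+\sqrt\Omega\,v_i$ and $\delta_i\Omega+\sqrt\Omega\,\delta_ix_i$. The coordinate $v_i$ jumps by $\pm k_i\Omega^{-1/2}$ at rates $(\gamma_i\delta_i\Omega+\sqrt\Omega\,u_i)/k_i$ and $(\gamma_i\delta_i\Omega+\sqrt\Omega\,\gamma_iv_i)/k_i$. The mean drift is therefore exactly $\mathsf Az+(0,u)$, and Taylor expansion gives the generator estimate.

Let $Q$ be the positive definite solution of $\mathsf A^{\top}Q+Q\mathsf A=-I$, and let $V=(1+z^{\top}Qz)^2$. The same expansion gives
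\[
L_\Omega V\le-c|z|^4+C(1+|z|^3),
\]
with constants independent of $\Omega$. The Foster--Lyapunov criterion \cite{meyn} gives nonexplosion, positive recurrence, and the moment bound.
\end{proof}

These estimates use only the bound on $u$. They remain valid if $u$ also depends on an additional constitutive gene.

\begin{lemma}[Stationary limits]\label{lem:limit}
Let $\mathcal L$ be the generator of a stochastic differential equation with Lipschitz drift and constant noise matrix, on a Euclidean space or on its product with a circle. Let $\mu_n$ be probability measures with bounded fourth moments such that $\int\mathcal L\varphi\,d\mu_n\to0$ for all $\varphi\in C_c^\infty$. Then every subsequence has a further subsequence that converges, weakly and in second moments, to a stationary law of the equation.
\end{lemma}

\begin{proof}
The moment bound gives tightness and uniform integrability of squares. Since $\mathcal L\varphi$ is bounded and continuous, any limit $\mu$ satisfies $\int\mathcal L\varphi\,d\mu=0$ for all $\varphi\in C_c^\infty$. Echeverr\'ia's theorem \cite[Theorem~4.9.17]{ek} states that such a $\mu$ is the marginal of a stationary solution of the martingale problem for $\mathcal L$. For Lipschitz coefficients that problem is well posed.
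\end{proof}

\subsection{Linear feedback and the Paul trap}

We call a linear system \emph{uniformly stable} if the propagator of its homogeneous part from time $s$ to time $t\ge s$ has norm at most $Ce^{-c(t-s)}$. The next lemma is the classical averaging principle.

\begin{lemma}[Averaging]\label{lem:avg}
Let $A(s)$ and $\Sigma(s)$ be smooth $2\pi$-periodic matrices. Let $\bar A$ and $\bar Q$ be the means of $A$ and $\Sigma\Sigma^{\top}$. Suppose $\bar A$ is stable, and define $\bar C$ by $\bar A\bar C+\bar C\bar A^{\top}+\bar Q=0$. For large $\nu$, the system
\[
dY=\bigl(A(\nu t)+O(\nu^{-1})\bigr)Y\,dt+\bigl(\Sigma(\nu t)+O(\nu^{-1})\bigr)dW,
\]
with deterministic error terms bounded uniformly in $t$, is uniformly stable, and $\limsup_{t\to\infty}\|\E[YY^{\top}]-\bar C\|=O(\nu^{-1})$.
\end{lemma}

\begin{proof}
Put $Y=\bigl(I+\nu^{-1}\int_0^{\nu t}(A-\bar A)\bigr)\tilde Y$. The integral is periodic in $t$. The drift matrix of $\tilde Y$ is $\bar A+O(\nu^{-1})$, which gives uniform stability, and its noise matrix is $\Sigma(\nu t)+O(\nu^{-1})$. The matrix
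\[
\E[\tilde Y\tilde Y^{\top}]-\bar C-\nu^{-1}\int_0^{\nu t}(\Sigma\Sigma^{\top}-\bar Q)
\]
then solves a uniformly stable linear equation with forcing $O(\nu^{-1})$.
\end{proof}

We first meet the targets with an unrestricted linear force.

\begin{lemma}[Sharing the damping]\label{lem:share}
Assume \eqref{eq:strict}, and take one gene of each type. There is a real $d\times d$ matrix $K$ such that \eqref{eq:S-sde} with $u=-Kx$ is stable and has stationary variances $V_a:=\Var(x_a)<F_a^*$.
\end{lemma}

\begin{proof}
Let $E=\diag(\sqrt{F_a^*})$ and $D=\Delta E^{-2}$. By \eqref{eq:strict}, the symmetric matrix $\Gamma+\Delta-D$ has positive trace. There is an orthonormal basis $o_1,\dots,o_d$ in which its diagonal entries are all equal. Indeed, by continuity some unit vector has Rayleigh quotient equal to the mean eigenvalue, and one repeats the argument on its orthogonal complement. Writing $D_{jj}=o_j^{\top}Do_j$, and similarly for $\Gamma$ and $\Delta$, we have $D_{jj}<\Gamma_{jj}+\Delta_{jj}$ for every $j$.

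Set $S=\sum_jj\,o_jo_j^{\top}$ and $K=\omega^2ES^2E^{-1}$. In the variables $\tilde x=E^{-1}x$ and $\tilde v=(\omega S)^{-1}E^{-1}v$,
\[
d\tilde x=(\omega S\tilde v-\Delta\tilde x)\,dt+\sqrt{2D}\,dW,\qquad
d\tilde v=(-\omega S\tilde x-S^{-1}\Gamma S\tilde v)\,dt+O(\omega^{-1})\,dW'.
\]
The terms of order $\omega$ rotate the plane $(o_j^{\top}\tilde x,o_j^{\top}\tilde v)$ at angular speed $j\omega$. Pass to the frame that undoes these rotations, and apply Lemma~\ref{lem:avg} with $\nu=\omega$.

Entries that couple planes $j\ne j'$ oscillate at the nonzero frequencies $(j\pm j')\omega$, so they average to zero. Since $(S^{-1}\Gamma S)_{jj}=\Gamma_{jj}$, the averaged drift in plane $j$ is $-\frac12(\Gamma_{jj}+\Delta_{jj})I_2$. The averaged noise covariance there is $D_{jj}I_2$. The resulting stationary covariance is unchanged by the rotations. Thus the system is stable for large $\omega$, and the covariance of $\tilde x$ tends to
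\[
\sum_j\frac{D_{jj}}{\Gamma_{jj}+\Delta_{jj}}\,o_jo_j^{\top}.
\]
All eigenvalues of this matrix are less than $1$, so a large $\omega$ gives $\Var(\tilde x_a)<1$ for every $a$.
\end{proof}

We now remove the autoregulation. A \emph{module} is a set $J$ of genes consisting of $2\ell$ genes of each type.

\begin{lemma}[Paul trap]\label{lem:trap}
Suppose that, for one gene of each type, \eqref{eq:S-sde} with $u=-Kx$ is stable with stationary variances $V_a$. For any $\ell\ge1$ and $\eta>0$, there is a smooth periodic matrix $\mathcal K(t)$ with zero diagonal such that the module with force $u=\mathcal K(t)x$ is uniformly stable, and each gene $j$ of type $a$ satisfies
\begin{equation}
\limsup_{t\to\infty}\E[x_j(t)^2]\le\Bigl(1-\frac1\ell\Bigr)V_a+\frac1\ell\,\frac{2\delta_a}{\gamma_a+\delta_a}+\eta .
\label{eq:S-trap}
\end{equation}
\end{lemma}

\begin{proof}
Arrange the coordinates as vectors $x^{h,r}\in\R^d$, with $h\in\{1,2\}$ and $1\le r\le\ell$. Define
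\[
u^{h,r}=K\sum_{s\ne r}x^{h,s}+\frac{\sqrt2\,\rho\nu\cos(\nu t)}{\ell}\sum_sx^{3-h,s}.
\]
This force does not involve $x^{h,r}$, so its matrix has zero diagonal.

An orthogonal change of basis in the index $(h,r)$ preserves the form of \eqref{eq:S-sde}, including the independence of the noises. Choose $2\ell-2$ basis vectors that sum to zero within each half. The corresponding modes feel the force $-Kx$. The remaining two modes are $x^\pm=(2\ell)^{-1/2}\sum_r(x^{1,r}\pm x^{2,r})$, and they feel the forces
\[
(\ell-1)Kx^\pm\pm\sqrt2\,\rho\nu\cos(\nu t)\,x^\pm .
\]
The modes are decoupled. In the expansion of any $x^{h,r}$, the squared coefficients of $x^+$ and $x^-$ sum to $1/\ell$. It therefore suffices to make these two modes uniformly stable, with limiting variances at most $2\delta_a/(\gamma_a+\delta_a)+\eta$.

Drop the superscript, and put $\psi=\pm\sqrt2\,\rho\sin(\nu t)$ and $w=v-\psi x$. Then
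\begin{align*}
dx&=(w+\psi x-\Delta x)\,dt+\sqrt{2\Delta}\,dW,\\
dw&=\bigl[-(\Gamma+\psi)w+\bigl((\ell-1)K-\psi^2+\psi(\Delta-\Gamma)\bigr)x\bigr]dt-\psi\sqrt{2\Delta}\,dW+\sqrt{2\Theta}\,dW'.
\end{align*}
The means of $\psi$ and $\psi^2$ are $0$ and $\rho^2$. The averaged system therefore has drift
\[
\bigl(w-\Delta x,\ -\Gamma w-\rho^2x+(\ell-1)Kx\bigr)
\]
and noise covariance $\diag(2\Delta,\,2\rho^2\Delta+2\Theta)$.

In the variables $(x,w/\rho)$, this drift is a rotation at speed $\rho$ plus $\diag(-\Delta,-\Gamma)+O(\rho^{-1})$, and the noise covariance is $\diag(2\Delta,2\Delta)+O(\rho^{-2})$. Lemma~\ref{lem:avg}, applied in the rotating frame with $\rho$ as the large parameter, shows that the averaged system is stable for large $\rho$. It also shows that the stationary covariance of $x$ tends to $2\Delta(\Gamma+\Delta)^{-1}$. Fix a large $\rho$, and apply Lemma~\ref{lem:avg} to the system for $(x,w)$ with $\nu$ large.
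\end{proof}

\subsection{Bounded forces}

Transcription rates must be nonnegative, so the force has to be truncated. Truncation may create unwanted attractors far from the origin. We remove their effect by switching the force off for a small fraction of each long period.

\begin{lemma}[Truncation with resets]\label{lem:reset}
Let $\mathcal K(t)$ be as in Lemma~\ref{lem:trap}, and suppose $\limsup_t\E[x_j(t)^2]<F_j^*$ for all $j\in J$. For arbitrarily large $T$, there is a bounded Lipschitz map $\Phi:(\R/T\Z)\times\R^J\to\R^J$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] $\Phi(\theta,x)$ is odd in $x$, and $\Phi_j$ does not depend on $x_j$.
\item[\textup{(ii)}] Consider \eqref{eq:S-sde} with $u=\Phi(\theta,x)$ and $d\theta=dt$. The supremum $\mathcal V_j$ of $\E[x_j^2]$ over its stationary laws satisfies $\mathcal V_j<F_j^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
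Let $R$ be large and $T=R+\sqrt R$. Let $\chi$ equal $1$ on $[1,R]$, vanish at $0$ and on $[R+1,T]$, and be linear in between. For $0\le t\le T$, put
\[
\Phi(t,x)=\chi(t)\,\mathcal K(t)\,[x]_R,
\]
where $[x]_R$ clips each coordinate to $[-R,R]$. This defines a bounded Lipschitz periodic map satisfying (i), with $|\Phi|\le CR$. All constants in this proof are independent of $R$.

Take a stationary solution, condition on its phase, and shift time so that $\theta(t)=t$. It suffices to bound the time average of $\E[x_j(t)^2]$ over an arbitrary period, which we take to be $[0,T]$. By \eqref{eq:S-voc},
\[
|z(t)-z^0(t)|\le CR\quad\text{for all }t,\qquad
|z(0)-z^0(0)|\le CRe^{-c(\sqrt R-1)}\le C,
\]
where the second bound holds because the force vanishes during the preceding $\sqrt R-1$ time units.

Let $\tilde z$ solve the unclipped linear equation on $[0,T]$, with the same noise and with $\tilde z(0)=z(0)$. This equation is uniformly stable on $[1,R]$ and on $[R+1,T]$, and has bounded coefficients on the two remaining unit intervals. Hence $\E\sup|\tilde z|^8\le C$ on every subinterval of length one. By Markov's inequality and a union bound,
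\[
\mathbb P\Bigl(\sup_{[0,T]}|\tilde z|>R\Bigr)\le CR^{-7}.
\]
Outside this event $z=\tilde z$ on $[0,T]$. Since $\E|z(t)|^4\le CR^4$, the Cauchy--Schwarz inequality gives
\[
\E[x_j(t)^2]\le\E[\tilde x_j(t)^2]+CR^{-3/2}.
\]
The quantity $\E[\tilde x_j(t)^2]$ is bounded on $[0,T]$. On $[\sqrt R,R]$, uniform stability makes it at most the limit superior in the hypothesis plus $o(1)$ as $R\to\infty$. This interval fills a fraction $1-o(1)$ of the period, which proves (ii).
\end{proof}

\subsection{A clock}

Identify the coordinates of two genes of the same type $(\gamma,\delta,k)$ with points of $\mathbb C$, and write $\langle\cdot,\cdot\rangle$ for the real inner product. For a force $G$, planar Brownian motions $W,W'$, and $0\le\varepsilon\le1$, consider
\begin{equation}
dy=(w-\delta y)\,dt+\varepsilon\sqrt{2\delta}\,dW,\qquad
dw=\bigl(G(y)-\gamma w\bigr)dt+\varepsilon\sqrt{2k\gamma\delta}\,dW'.
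\label{eq:S-clock}
\end{equation}
We allow autoregulation here and remove it in the next subsection. That weak noise avoids an unstable equilibrium is a standard phenomenon \cite{fw}; we include a direct proof for this system.

\begin{lemma}[Clock]\label{lem:clock}
For every sufficiently small $\sigma>0$, there is a smooth compactly supported $G$ with the following properties. The circle
\[
\mathcal O=\{(y,w):|y|=1,\ w=(\delta+\mathrm i\sigma)y\}
\]
is an orbit of \eqref{eq:S-clock} with $\varepsilon=0$, on which $\dot y=\mathrm i\sigma y$. As $\varepsilon\to0$, every weak limit of stationary laws of \eqref{eq:S-clock} is supported on $\mathcal O$.
\end{lemma}

\begin{proof}
Put $\kappa=\gamma+\delta$ and fix $\beta>2(1+\delta^2+k\gamma)$. Choose a smooth radial function $U$ such that
\[
U=3-\tfrac\beta2|y|^2\ \text{ near }0,\qquad
U=0\ \text{ for }|y|=1,\qquad
U=\tfrac12\gamma\delta|y|^2\ \text{ for }|y|\ge2,
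\]
and such that $\nabla U$ vanishes only at $0$ and on the unit circle. Let $\chi$ be a smooth compactly supported cutoff equal to $1$ for $|y|\le2$. For $\sigma\le1$, define
\[
G(y)=\gamma\delta y-\nabla U(y)+\chi(y)(\mathrm i\kappa\sigma-\sigma^2)y .
\]
With $\zeta=w-(\delta+\mathrm i\sigma)y$, the noiseless equations become
\[
\dot y=\zeta+\mathrm i\sigma y,\qquad
\dot\zeta=-(\kappa+\mathrm i\sigma)\zeta-\nabla U+e,\qquad
e=-(1-\chi)(\mathrm i\kappa\sigma-\sigma^2)y .
\]
Here $|e|\le C\sigma|\nabla U|$, and the claim about the orbit follows.

Set
\[
H=U+\tfrac12|\zeta|^2+\eta\langle\zeta,\nabla U\rangle,\qquad
\mathcal E=|\zeta|^2+|\nabla U|^2 .
\]
Radial symmetry gives $\langle\nabla U,\mathrm iy\rangle=0$ and $\nabla^2U\,(\mathrm iy)=\mathrm i\nabla U$. Since $\nabla^2U$ is bounded,
\[
\dot H\le-\kappa|\zeta|^2-\eta|\nabla U|^2
+C\bigl(\eta|\zeta|^2+(\eta+\sigma)|\zeta||\nabla U|+\eta\sigma|\nabla U|^2\bigr).
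\]
Fix a sufficiently small $\eta\le1/(4\delta)$. Then $\dot H\le-c\mathcal E$ for all $\sigma\le\eta$.

The generator $\mathcal L_\varepsilon$ of \eqref{eq:S-clock} is the noiseless derivative plus $\varepsilon^2\mathcal D$, where $\mathcal D=\delta\nabla_y^2+k\gamma\delta\nabla_w^2$ and $\nabla_y^2,\nabla_w^2$ are Laplacians. Direct differentiation gives $|\nabla H|^2\le C\mathcal E$, $|\mathcal DH|\le C(1+|\zeta|)$, and
\[
\mathcal DH(0)=2\delta\bigl(-\beta+2\eta\beta\delta+\delta^2+\sigma^2+k\gamma\bigr)<0 .
\]
Stationary moments of all orders are bounded by \eqref{eq:S-voc}, so It\^o's formula applies to the test functions below.

First, $\E[\mathcal L_\varepsilon H]=0$ gives $\E[\mathcal E]\le C\varepsilon^2$. Every limit law is thus supported on $\{\mathcal E=0\}=\{0\}\cup\mathcal O$.

To exclude the origin, note that $H=0$ on $\mathcal O$ and $H(0)=3$. Put $s=(H-1)_+$. Then $s^3$ is $C^2$, and
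\[
\mathcal L_\varepsilon(s^3)\le3s^2\bigl(-c\mathcal E+\varepsilon^2\mathcal DH\bigr)+C\varepsilon^2s\,\mathcal E .
\]
Let $\mathcal N$ be an open neighborhood of the origin on which $s\ge1$ and $\mathcal DH\le-c$. For small $\varepsilon$, we have $\mathcal L_\varepsilon(s^3)\le-c\varepsilon^2$ on $\mathcal N$. On the closed set $\{H\ge1\}\setminus\mathcal N$, the function $\mathcal E$ has no zeros and tends to infinity at infinity. It is therefore bounded below there, and $|\mathcal DH|\le C\mathcal E$. So for small $\varepsilon$, everywhere outside $\mathcal N$,
\[
\mathcal L_\varepsilon(s^3)\le\mathcal E\,(-cs^2+C\varepsilon^2s)\le C\varepsilon^4\mathcal E .
\]
Now $\E[\mathcal L_\varepsilon(s^3)]=0$ yields $\mathbb P(\mathcal N)\le C\varepsilon^2\,\E[\mathcal E]\to0$.
\end{proof}

\subsection{Assembly and proof of Theorem~\ref{thm:region}(a)}

Take $K$ from Lemma~\ref{lem:share}. Choose $\ell$ large and $\eta$ small enough that the right side of \eqref{eq:S-trap} is less than $F_a^*$ for every $a$. For $j\in J$, write $F_j^*$ for the target of its type. Select two genes $j_1,j_2\in J$ of the same type. Take $\Phi$ from Lemma~\ref{lem:reset}, with $T$ so large that Lemma~\ref{lem:clock} provides a force $G$ for this type and for $\sigma=2\pi/T$. Define the bounded Lipschitz map
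\[
\Psi(y,x)=\min(|y|,1)\,\Phi(\sigma^{-1}\arg y,\,x),\qquad y\in\mathbb C .
\]
Let $\iota:\mathbb C\to\R^J$ place the real and imaginary parts in coordinates $j_1$ and $j_2$. Let $\iota^{\top}$ read these two coordinates as a complex number.

\emph{The network.} Take two groups $g\in\{1,2\}$, each containing $n=2^q$ modules indexed by $r\in(\Z/2\Z)^q$. Write $x_r^g\in\R^J$ for the scaled proteins of a module. Define the Walsh modes and the clock variables by
\[
\hat x_m^g=\frac1{\sqrt n}\sum_r(-1)^{m\cdot r}x_r^g,\qquad
y^g=\varepsilon\,\iota^{\top}\hat x_0^g,\qquad
y^g_{-r}=y^g-\frac{\varepsilon}{\sqrt n}\,\iota^{\top}x_r^g .
\]
Define $\hat v_m^g$ and $\hat u_m^g$ in the same way, and put $w^g=\varepsilon\,\iota^{\top}\hat v_0^g$. The force on module $r$ of group $g$ is
\begin{equation}
u_r^g=\frac1{\sqrt n}\sum_{m\ne0}(-1)^{m\cdot r}\,\Psi(y^{3-g},\hat x_m^g)
+\frac1{\varepsilon\sqrt n}\,\iota\,G(y^g_{-r}).
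\label{eq:S-force}
\end{equation}
For fixed $\varepsilon$ and $n$, it is bounded and Lipschitz.

The $j$th component of \eqref{eq:S-force} does not depend on $x^g_{r,j}$. In the first term, $y^{3-g}$ belongs to the other group, and $\Psi_j$ ignores the $j$th coordinate of each mode. In the second term, $y^g_{-r}$ omits module $r$. Hence \eqref{eq:S-scale} and \eqref{eq:S-force} define an autonomous cross-regulated network, with $4\ell n$ genes of each type. We now choose $\varepsilon$, then $n$, then $\Omega$.

\emph{Step 1: choice of $\varepsilon$.} Consider the clock \eqref{eq:S-clock} together with one module that obeys \eqref{eq:S-sde}, with force $\Psi(y,x)$ and independent noise. Let $\mathcal V_j(\varepsilon)$ be the supremum of $\E[x_j^2]$ over the stationary laws of this \emph{driven system}.

By \eqref{eq:S-voc}, these laws have moments bounded uniformly in $\varepsilon$. By Lemma~\ref{lem:limit}, their limits as $\varepsilon\to0$ are stationary for the system with a noiseless clock. By Lemma~\ref{lem:clock}, in any such limit the clock lies on $\mathcal O$. There $\theta=\sigma^{-1}\arg y$ advances at unit speed, and $\Psi(y,x)=\Phi(\theta,x)$. Therefore
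\[
\limsup_{\varepsilon\to0}\mathcal V_j(\varepsilon)\le\mathcal V_j<F_j^* .
\]
Fix $\varepsilon>0$ such that $\mathcal V_j(\varepsilon)<F_j^*$ for all $j$.

\emph{Step 2: choice of $n$.} Consider a stationary law of the diffusion \eqref{eq:S-sde} for the whole network. The Walsh transform is orthogonal, so the modes obey the equations of a single module, with independent noises. Their forces are
\[
\hat u_0^g=\varepsilon^{-1}\iota\,G(y^g)+e_0^g,\qquad
\hat u_m^g=\Psi(y^{3-g},\hat x_m^g)+e_m^g\quad(m\ne0),
\]
where
\[
e_m^g=\frac1{\varepsilon n}\sum_r(-1)^{m\cdot r}\,\iota\bigl[G(y^g_{-r})-G(y^g)\bigr].
\]
We have $|e_m^g|\le2\|G\|_\infty/\varepsilon$. By \eqref{eq:S-voc}, all modes therefore have fourth moments bounded uniformly in $n$. Using the Lipschitz bound for $G$ and Parseval's identity,
\[
\E|e_m^g|\le\frac{C}{n^{3/2}}\sum_r\E|x_r^g|
\le\frac Cn\Bigl(\sum_{m'}\E|\hat x_{m'}^g|^2\Bigr)^{1/2}\le\frac C{\sqrt n}.
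\]
For $m\ne0$, the variables $(y^{3-g},w^{3-g},\hat x_m^g,\hat v_m^g)$ obey the equations of the driven system, apart from drift errors bounded by $|e_0^{3-g}|+|e_m^g|$. By It\^o's formula, their laws satisfy the hypothesis of Lemma~\ref{lem:limit} as $n\to\infty$. This holds for any choice of $g$, of $m\ne0$, and of stationary law along the sequence. Hence, uniformly over stationary laws,
\begin{equation}
\frac1n\sum_m\E\bigl[(\hat x^g_{m,j})^2\bigr]
\le\frac Cn+\max_{m\ne0}\E\bigl[(\hat x^g_{m,j})^2\bigr]
\le\mathcal V_j(\varepsilon)+o(1).
\label{eq:S-modes}
\end{equation}
Fix $n$ so that the right side is less than $F_j^*$ for all $j$, and let $N_0=4\ell n$.

\emph{Step 3: the jump process.} A translation $r\mapsto r+r'$ of the module labels multiplies $\hat x_m^g$ by $(-1)^{m\cdot r'}$ and fixes $y^g$. Because $\Psi$ is odd in $x$, translations are symmetries of \eqref{eq:S-force}, and hence of the chain. The stationary law of the chain is unique, so it is translation invariant. Parseval's identity then gives
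\[
\E_\pi\bigl[(x^g_{r,j})^2\bigr]=\frac1n\sum_m\E_\pi\bigl[(\hat x^g_{m,j})^2\bigr].
\]
By Lemmas~\ref{lem:chain} and \ref{lem:limit} and by \eqref{eq:S-modes}, the limit superior of this quantity as $\Omega\to\infty$ is less than $F_j^*$. Finally, for every gene $i$,
\[
\E_\pi[P_i]=\Omega+O(\sqrt\Omega),\qquad
F_i\le\frac{\Omega\,\E_\pi[x_i^2]}{\E_\pi[P_i]} .
\]
This proves Theorem~\ref{thm:region}(a).\qed

\section{Three genes, and the linear noise approximation}
\label{sec:small}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Apply Lemma~\ref{lem:trap} with $d=\ell=1$ and $K=0$, and then Lemma~\ref{lem:reset}. This gives a $T$-periodic force $\Phi$ on genes $1$ and $2$ with $\mathcal V_1,\mathcal V_2<F^*$.

Let gene $3$ have $\gamma_3=\delta_3=1$ and a constant transcription rate $\lambda$, so that $F_3=B_3$. Use the rates \eqref{eq:S-scale} for genes $1$ and $2$, with
\[
u=\Phi(\theta(P_3),x),\qquad \theta(P)=-\log\max(P,1)\pmod T .
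\]
The count $M_3$ is Poisson with mean $\lambda$. Given the history of $M_3$, the count $P_3$ is Poisson with mean $k_3\int_{-\infty}^0e^sM_3(s)\,ds$, and this integral is almost surely positive. We can therefore let $\Omega\to\infty$, $\lambda\to0$, and $k_3\to\infty$ in such a way that $P_3\to\infty$ in probability.

For $\varphi\in C_c^\infty$, the generator of the full chain maps $\varphi(\theta(P_3),z)\mathbf 1_{\{M_3=0\}}$ to
\[
\mathbf 1_{\{M_3=0\}}\Bigl[L_\Omega\varphi+P_3\bigl(\varphi(\theta(P_3-1),z)-\varphi(\theta(P_3),z)\bigr)-\lambda\varphi\Bigr]
+\mathbf 1_{\{M_3=1\}}\varphi .
\]
This expression has stationary mean zero. The second term in brackets equals $\partial_\theta\varphi+O(1/(1+P_3))$, and $\mathbb P(M_3\ge1)\le\lambda$. Together with Lemma~\ref{lem:chain}, this shows that the laws of $(\theta(P_3),z)$ satisfy the hypothesis of Lemma~\ref{lem:limit} for the system in Lemma~\ref{lem:reset}(ii). Hence $\limsup\E[x_j^2]\le\mathcal V_j<F^*$ for $j=1,2$. The Fano factors are then bounded as in Step~3 above.
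\end{proof}

Consider a smooth cross-regulated network with a stable fixed point at positive abundance. After each gene is scaled by its own mean, the linear noise approximation is \eqref{eq:S-sde} with $u=Kx$, for a constant matrix $K$ with zero diagonal.

\begin{proposition}\label{prop:lna}
Take $N$ genes of the same type, with baseline $B$. If $K$ has zero diagonal and \eqref{eq:S-sde} with $u=Kx$ is stable, then $N^{-1}\sum_i\Var(x_i)\ge B$.
\end{proposition}

\begin{proof}
Put $K$ in triangular form by a unitary change of basis, which preserves $\E|x|^2$. Each new coordinate is the sum of its response to its own noise and an uncorrelated response to the other noises. Thus $\E|x|^2\ge\sum_jV(\lambda_j)$, where the $\lambda_j$ are the eigenvalues of $K$ and $V(\lambda)$ is the stationary value of $\E|x|^2$ for the complex scalar system with $u=\lambda x$.

Write $\lambda=\alpha+\mathrm i\beta$, $\kappa=\gamma+\delta$, $X=\E[v\bar x]$, and $Y=\E|v|^2$. The moment equations are
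\[
\operatorname{Re}X=\delta(V-1),\qquad
\kappa X=Y+\lambda V,\qquad
\gamma Y=\operatorname{Re}(\lambda\bar X)+k\gamma\delta .
\]
Eliminating $X$ and $Y$ gives
\[
\bigl[\kappa(\gamma\delta-\alpha)-\beta^2/\kappa\bigr]V=\delta(\gamma\delta-\alpha)+\gamma\delta(\gamma+k).
\]
The roots of $s^2+\kappa s+\gamma\delta-\lambda$ have negative real parts and opposite imaginary parts. Their product therefore has positive real part, that is, $\alpha<\gamma\delta$. It follows that
\begin{equation}
V(\lambda)\ge V(\alpha)=\frac{\delta}{\gamma+\delta}+\frac{\gamma\delta(\gamma+k)}{(\gamma+\delta)(\gamma\delta-\alpha)} .
\label{eq:S-lna}
\end{equation}
The right side is convex in $\alpha$ and equals $B$ at $\alpha=0$. Since $\sum_j\lambda_j=\operatorname{tr}K=0$, Jensen's inequality completes the proof.
\end{proof}

\section{Proof of the finite-copy tradeoff}
\label{sec:converse}

Throughout this section Assumption~\ref{ass} holds. Thus $\pi$ has full support, the mean total jump rate is finite, and $\E_\pi[L\varphi]=0$ for every bounded $\varphi$, where $L$ is the generator. Write $L=\sum_XL_X$, where $X$ runs over the $2N$ species and $L_X$ contains the jumps of $X$.

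When one species is singled out, we write a state as $(n,v)$, with $n$ its count and $v$ all other counts. Its birth rate $h(v)$ does not depend on $n$, and its death rate is $\mu n$ for a constant $\mu$. Define
\begin{equation}
I_X:=\E_\pi[L_X\log\pi]
=\sum_{n,v}h(v)\pi(n,v)\log\frac{\pi(n+1,v)}{\pi(n,v)}
+\sum_{n\ge1,v}\mu n\,\pi(n,v)\log\frac{\pi(n-1,v)}{\pi(n,v)} .
\label{eq:S-flow}
\end{equation}
The next lemma is the cancellation identity of Refs.~\cite{horowitz,rkh,anderson1}, with a proof that needs no growth condition on the rates.

\begin{lemma}[Cancellation]\label{lem:cancel}
The series in \eqref{eq:S-flow} converge absolutely, and $\sum_XI_X=0$.
\end{lemma}

\begin{proof}
Since $\log r\le r$, the positive terms in \eqref{eq:S-flow} sum to at most $\E_\pi[h+\mu(X+1)]<\infty$. For $\epsilon>0$, the function $\log(\pi+\epsilon)$ is bounded. Its positive and negative increments, weighted by the stationary fluxes, therefore have equal sums. As $\epsilon\downarrow0$, each increment keeps its sign, and its absolute value increases to that of the corresponding increment of $\log\pi$. By monotone convergence, the negative terms over all species sum to the same finite magnitude as the positive terms.
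\end{proof}

For a strictly positive probability distribution $q$ on $\Z_{\ge0}$, define
\[
\mathcal J(q):=\sum_{n\ge0}n\,(q_{n+1}-q_n)\log\frac{q_{n+1}}{q_n}\ \ge0 .
\]

\begin{lemma}[Componentwise bounds]\label{lem:local}
Let $q$ be the stationary law of $P_i$. Then $I_{M_i}\le\gamma_i$ and $I_{P_i}\le\delta_i\bigl(1-\mathcal J(q)\bigr)$.
\end{lemma}

\begin{proof}
For $M_i$, apply $\log r\le r-1$ in \eqref{eq:S-flow}. The birth sum is at most $-\sum_vh(v)\pi(0,v)\le0$. The death sum is at most $\gamma_i\E[M_i+1]-\gamma_i\E[M_i]=\gamma_i$.

For $P_i$, stationarity applied to $\mathbf 1_{\{P_i\le n\}}$ gives the flux balance
\[
\sum_vh(v)\pi(n,v)=\delta_i(n+1)q_{n+1}.
\]
Apply the log-sum inequality to the sums over $v$ in \eqref{eq:S-flow}, for each $n$, and shift the index in the birth sum. This gives
\[
\frac{I_{P_i}}{\delta_i}\le\sum_{n\ge1}nq_n\log\frac{(n+1)q_{n+1}}{nq_n}+\sum_{n\ge1}nq_n\log\frac{q_{n-1}}{q_n}.
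\]
Both series converge absolutely: their positive terms are summable because $\log r\le r$, and each dominates a convergent series term by term. Rearranging, the right side equals
\[
\sum_{n\ge1}nq_n\log\Bigl(1+\frac1n\Bigr)+\sum_{n\ge0}q_{n+1}\log\frac{q_n}{q_{n+1}}-\mathcal J(q).
\]
By $\log r\le r-1$, the first sum is at most $1-q_0$ and the second is at most $q_0$.
\end{proof}

\begin{lemma}[Discrete Cram\'er--Rao inequality]\label{lem:cr}
If $q$ has mean $p$ and finite variance $s^2$, then
\[
\mathcal J(q)\ge\frac{p-1}{s^2+\frac14}-\frac4p .
\]
\end{lemma}

\begin{proof}
Put $S=s^2+\frac14$, $\bar q_n=(q_n+q_{n+1})/2$, and $\phi_n=(2n+1-2p)/(n+p)$. The logarithmic mean is at most the arithmetic mean, so for any $\xi>0$,
\begin{equation}
\mathcal J(q)\ge\sum_nn\,\frac{(q_n-q_{n+1})^2}{\bar q_n}
\ge2\xi\sum_nn\phi_n(q_n-q_{n+1})-\xi^2\sum_nn\phi_n^2\bar q_n .
\label{eq:S-dual}
\end{equation}
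Since $4np\le(n+p)^2$,
\[
\sum_nn\phi_n^2\bar q_n\le\frac1p\sum_n\bigl(n+\tfrac12-p\bigr)^2\bar q_n\le\frac Sp .
\]

Summation by parts turns the first sum on the right of \eqref{eq:S-dual} into $\sum_nq_nd_n$, where $d_0=0$ and, for $n\ge1$,
\[
d_n=n\phi_n-(n-1)\phi_{n-1}=2-\frac{p(4p-1)}{(n+p-\frac12)^2-\frac14}.
\]
Let $t_n=(n-\frac12-p)/p$. For $n\ge1$ we have $(n+p-\frac12)^2\ge p$ and $t_n>-1$. Therefore
\[
d_n\ge2-\frac{4p^2}{(n+p-\frac12)^2}=2-\frac1{(1+t_n/2)^2}\ge1+t_n-2t_n^2 .
\]
The last step uses the identity $(1-t+2t^2)(1+t/2)^2-1=\frac14t^2(1+t)(5+2t)$. The bound $d_n\ge1+t_n-2t_n^2$ also holds for $n=0$, because $t_0<-1$. Averaging over $q$ gives
\[
\sum_nq_nd_n\ge1-\frac1{2p}-\frac{2S}{p^2}.
\]
Taking $\xi=p/S$ in \eqref{eq:S-dual} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Let $q^{(i)}$ be the stationary law of $P_i$. Lemmas~\ref{lem:cancel} and \ref{lem:local} give
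\[
\sum_i\delta_i\,\mathcal J(q^{(i)})\le\sum_i(\gamma_i+\delta_i).
\]
Lemma~\ref{lem:cr}, with $s^2=p_iF_i$, now gives \eqref{eq:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:region}\textup{(b)}]
Suppose that all protein means are at least $\Omega_0\ge1$, and that $F_i\le F_a^*$ for every gene $i$ of type $a$. The expression $(p-1)/(pF+\frac14)-4/p$ is increasing in $p$, and is nonincreasing in $F$ for $p\ge1$. Dividing \eqref{eq:finite} by the number of genes of each type therefore gives
\[
\sum_a\delta_a\left(\frac{\Omega_0-1}{\Omega_0F_a^*+\frac14}-\frac4{\Omega_0}\right)\le\sum_a(\gamma_a+\delta_a).
\]
The left side tends to $\sum_a\delta_a/F_a^*$ as $\Omega_0\to\infty$. For large $\Omega_0$, this contradicts the hypothesis of part (b), whatever the size of the network.
\end{proof}

\end{document}
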